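\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}{\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{The Peripheral Point Spectrum\\ of Additive Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
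\begin{document}
\maketitle

\begin{abstract}
Let $T_t=\rme^{Zt}$ be the Markov semigroup of an additive spin
system with bounded rates, such as a contact process or a voter
model, on any countable set. Then $Z$ has no non-zero imaginary
eigenvalues, every periodic law is invariant, and $T_t$ converges
strongly on $L^p(\mu)$ for every invariant law $\mu$ and
$1\leq p<\infty$. For finite range systems on $\Z^d$, whatever the
dimension, and on all graphs of polynomial growth,
$\norm T_{t+s}f-T_tf\norm_\infty\to 0$ for every continuous $f$.
Every limit point of such a system is therefore invariant.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a countable set and let $X$ be the compact space
of its subsets. Suppose that rates $r(x,S)\geq 0$ are given for
$x\in\Lambda$ and finite $S\subseteq\Lambda$, and that
\[
K:=\sup_x\sum_S r(x,S)(1+|S|^2)<\infty .
\]
For $\eta\in X$ let $\eta^{x,S}$ agree with $\eta$ away from $x$,
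and contain $x$ exactly when $\eta\cap S\neq\emptyset$. The operator
\[
Zf(\eta)=\sum_{x,S}r(x,S)\{f(\eta^{x,S})-f(\eta)\}
\]
is defined on functions of finitely many coordinates, and its
closure generates a Markov semigroup $T_t$ on $C(X)$
\cite[Theorem I.3.9]{Lig}. We call this an additive spin system.
Contact processes, voter models and Richardson's growth model are
examples. No symmetry, homogeneity or irreducibility is assumed. A
law is a probability measure on $X$, and $\mu T_t$ denotes the
evolution of a measure $\mu$. The peripheral point spectrum is the
set of real $\theta$ for which $i\theta$ is an eigenvalue of the
generator, on whichever space is under discussion.

Davies \cite{Dav} proved that this set is contained in $\{0\}$ for
positive contraction semigroups on $l^p$, and for those on $L^p$
which map every function to a continuous one. Later extensions
require the semigroup to contain or dominate an integral operator,
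or an operator with a similar compactness property; see \cite{GG}.
Such hypotheses generally fail for infinite particle systems, and so
may the conclusion: systems with periodic laws are constructed in
\cite{JKu,JK1}.

One therefore asks for which particle systems all limit points of
$\mu T_t$ are invariant; this is question (Q1) of \cite{JK1}.
Mountford \cite{Mou} and Ram\'{\i}rez and Varadhan \cite{RV} proved
that all finite range systems on $\Z$ have this property. Periodic
laws are excluded for short range reversible systems on $\Z^2$ in
\cite{JK2}. For particular additive systems much more is known, such
as complete convergence for the homogeneous contact process on
$\Z^d$ \cite{BG}, but that theorem fails on general graphs \cite{SS}.

We treat all additive spin systems, with no restriction on the
dimension. Theorem~\ref{mainA} shows that the peripheral point
spectrum is always trivial. Theorem~\ref{mainB} gives the conclusion
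of Mountford, Ram\'{\i}rez and Varadhan on every graph of polynomial
growth. Systems in which several sites change at the same instant
are not covered. Spreading a time shift over a long interval is an
idea from \cite{Mou,RV}, and Lemma~\ref{russo} is a formula of
Russo's type. The main new steps are Propositions~\ref{variation}
and \ref{growth}.

We use the graphical representation of Harris \cite{Har}. Take
independent Poisson processes on $\R$ with rates $r(x,S)$, and call
their points $(x,S,u)$ marks. A right continuous $\Lambda$-valued
step function $\gamma$ on a compact interval \emph{meets} the mark
$(x,S,u)$ if $\gamma(u-)=x$. It is a \emph{path} if $\gamma(u)\in S$
whenever this happens, and it has no other jumps. Let $\xi^A_{u,v}$
be the set of endpoints of paths on $[u,v]$ which start in the
finite set $A$, and put $\xi^A_t=\xi^A_{0,t}$. If $f_A$ is the
characteristic function of $\{\eta:\eta\cap A\neq\emptyset\}$ then
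the duality formula \cite{Har}, \cite[Chapter III]{Lig} reads
\begin{equation}
T_tf_A(B)=\PP(\xi^A_t\cap B\neq\emptyset).\label{dual}
\end{equation}
The $f_A$ and the constants span a dense subspace of $C(X)$.

Let $N_t$ be the greatest number of marks met by a path on $[0,t]$
starting in $A$. Divide time into cells of length $\delta\leq 1/2$.
Given two such paths, call a mark met by at least one of them
\emph{repeated} unless it is the first such mark in its cell. Let
$R_t$ be the greatest number of repeated marks for any pair. Both
numbers are $0$ if there are no paths.

\begin{lemma}\label{count}
The expected number of paths on $[0,t]$ starting in $A$ is finite,
and
\[
\EE\,\rme^{N_t}\leq 1+|A|\rme^{\rme Kt},\qquad
\EE R_t\leq
\frac{(t+1)\rme^{2K}+\log(1+|A|^2)}{\log(1/\delta)} .
\]
\end{lemma}

\Proof Sum over the successive marks met and the choices made at
them, using Mecke's formula \cite[Chapter 4]{LP}. The expected
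number of paths from a given site which meet exactly $k$ marks is at
most $(Kt)^k/k!$. This gives the first two statements.

In the same way the expected number of pairs of paths which cross
one cell from two given sites, and meet exactly $k$ marks between
them, is at most $(2K\delta)^k/k!$. If we multiply by $\delta^{-1}$
for each repeated mark, the sum over $k$ is at most
$1+\delta\rme^{2K}$. Different cells are independent, so
$\EE\,\delta^{-R_t}\leq 1+|A|^2\exp\{(t+1)\rme^{2K}\}$. Now use
Jensen's inequality.

\medskip

Given $A$, $B$ and $t$, call a path on $[0,t]$ \emph{successful} if
it starts in $A$ and ends in $B$. Let $\Pi_u$ be the set of
positions of successful paths at time $u$, and call $u$ a \emph{cut
time} if $|\Pi_u|=1$.

\begin{lemma}\label{menger}
If there is a successful path then there are successful paths
$\gamma^1,\gamma^2$ such that $\gamma^1(u)=\gamma^2(u)$ only at cut
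times.
\end{lemma}

\Proof Divide $[0,t]$ at the finitely many times when some
successful path meets a mark. The set $\Pi_u$ is constant on each
piece. These sets are the layers of a directed graph whose routes
from the first layer to the last are the successful paths. Give a
vertex capacity $2$ if it is alone in its layer and capacity $1$
otherwise. No vertex of capacity $1$ lies on every route. By the
max-flow min-cut theorem there is an integer flow of value $2$, and
this splits into the required paths.

\medskip

We fix a measurable choice of $\gamma^1,\gamma^2$. The next example
shows that Theorem~\ref{mainB} needs some condition on growth.

\begin{example}\label{tree}
Let $\Lambda$ be the rooted binary tree, and let $r(x,S)$ be $1$ if
$S$ consists of the two children of $x$ and $0$ otherwise. Start
from a product law of constant density. Disjoint subtrees evolve
independently, so the density satisfies $p'=p(1-p)$. For any $t$ we
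may choose $p(0)$ so that $p(t)=1/2$. Hence
$\norm T_{t+1}f_{\{x\}}-T_tf_{\{x\}}\norm_\infty\geq
\rme/(1+\rme)-1/2$ for all $t$.
\end{example}

\section{Entire Orbits}

An \emph{entire orbit} is a family of laws $(\mu_t)_{t\in\R}$ with
$\mu_tT_s=\mu_{t+s}$ for $s\geq 0$. A \emph{target} is a family
$(B_u)_{u\in\R}$ of random subsets of $\Lambda$ such that each $B_v$
is independent of the marks up to time $v$, and
\begin{equation}
B_u=\{x:\xi^x_{u,v}\cap B_v\neq\emptyset\}
\quad\mbox{for all }u<v.\label{target}
\end{equation}
The $\sigma$-field $\cF_v$ generated by the marks after $v$ and the
$B_w$ with $w\geq v$ is then independent of the marks up to $v$.

By (\ref{dual}) the laws $\mu_t$ of $B_{-t}$ form an entire orbit.
Every entire orbit arises in this way. Indeed, for each integer $n$
choose $B_n$ with law $\mu_{-n}$, independently of the marks up to
$n$, and define the earlier $B_u$ by (\ref{target}). The joint laws
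so obtained are consistent, and Kolmogorov's theorem applies.

For a finite set $A$ and $v\geq u$ put
$\Pi^{A,u}_v=\xi^A_{u,v}\cap B_v$. For any $w\geq v$ this is the set
of positions at time $v$ of the paths on $[u,w]$ from $A$ to $B_w$.
It is thus a right continuous step function of $v$, which is either
always or never empty. Moreover
\begin{equation}
\Pi^{A,u}_w=\Pi^{D,v}_w\quad\mbox{if }D=\Pi^{A,u}_v
\mbox{ and }w\geq v.\label{flow}
\end{equation}
Put $q(x)=\sum_Sr(x,S)$ and
\begin{align*}
Y^{A,u}(w)={}&\#\{\mbox{marks }(x,S,v):u<v\leq w,\
\Pi^{A,u}_{v-}=\{x\}\}\\
&-\int_u^w\sum_xq(x)\,1\{\Pi^{A,u}_v=\{x\}\}\,\rmd v .
\end{align*}
The marks counted here are all met by one path. By
Lemma~\ref{count}, $Y^{A,u}(w)/w$ is therefore bounded in $L^2$ as
$w\to\infty$.

\begin{lemma}\label{russo}
If $\phi(t)=\mu_t(f_A)$ then $\EE Y^{A,u}(w)=(w-u)\phi'(-u)$.
\end{lemma}

\Proof Let $u<v<w$, and write $\xi=\xi^A_{u,v}$ and $B=B_v$. These
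sets are independent. Since $T_{v-u}f_A=\EE f_\xi$,
$\norm Zf_\xi\norm_\infty\leq K|\xi|$ and $\EE|\xi|<\infty$, we have
\[
\phi'(-u)=\mu_{-v}(ZT_{v-u}f_A)=\EE\sum_{x\in\xi}\sum_Sr(x,S)
\{f_{(\xi\setminus\{x\})\cup S}(B)-f_\xi(B)\}.
\]
The bracket vanishes if $\xi\setminus\{x\}$ meets $B$. The right
side therefore equals
\[
\sum_{x,S}r(x,S)\,\PP\big(x\in\xi,\ (\xi\setminus\{x\})\cap
B=\emptyset,\ S\cap B\neq\emptyset\big)
-\sum_xq(x)\,\PP(\xi\cap B=\{x\}).
\]
The event in the first sum says that $\Pi^{A,u}_{v-}=\{x\}$ once the
mark $(x,S,v)$ has been added, $B_w$ being held fixed. Integrate
over $v$ and apply Mecke's formula to the marks in $(u,w]$.

\begin{proposition}\label{variation}
For every entire orbit and every finite $A$ the function
$\phi(t)=\mu_t(f_A)$ has total variation at most $2$ on $\R$.
\end{proposition}

\Proof We first define a limit of $Y^{A,u}(n)/n$. There are
countably many sequences $Y^{x,v}(n)/n$ with $x\in\Lambda$ and $v$
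rational, where we put $Y^{x,v}(n)=0$ for $n\leq v$. Together they
form a bounded sequence in a weighted direct sum of $L^2$ spaces. By
weak compactness and Mazur's theorem there are finite convex
combinations, the $k$-th using only indices $n\geq k$, along which
they all converge almost surely.

Let $\lambda(A,u)$ be the limit of $Y^{A,u}(n)/n$ along these
combinations. It exists for every $A$ and $u$. For if $\Pi^{A,u}$ is
a singleton at arbitrarily large times then by (\ref{flow}) it
eventually equals some $\Pi^{x,v}$ with $v$ rational, and
$\lambda(A,u)=\lambda(x,v)$. Otherwise $Y^{A,u}$ is eventually
constant and $\lambda(A,u)=0$. Lemma~\ref{russo} and uniform
integrability yield
\begin{equation}
\phi'(-u)=\EE\lambda(A,u).\label{slope}
\end{equation}

Call $(y,v)$ \emph{rising} if $v$ is rational and $\lambda(y,v)>0$.
Suppose that this is so, that $w>v$ is rational and that
$z\in\Pi^{y,v}_w$. Then $\Pi^{z,w}$ is a non-empty subset of
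$\Pi^{y,v}$. The two coincide from the next time at which the latter
is a singleton, so $(z,w)$ is also rising.

Let $B^+_u$ be the set of $x$ for which some path leads from $(x,u)$
to a rising point. We have just seen that this point can be taken
arbitrarily late, so $B^+$ satisfies (\ref{target}). Since $B^+_u$
is $\cF_u$-measurable, $B^+$ is a target. We attach the sign $+$ to
the quantities defined from it. Clearly $B_u^+\subseteq B_u$, and
$\Pi^{+,y,v}=\Pi^{y,v}$ whenever $(y,v)$ is rising.

If $\Pi^{+,A,u}$ is non-empty then it contains $\Pi^{y,v}$ from time
$v$ onwards, for some rising $(y,v)$. If it is also a singleton at
arbitrarily large times then it eventually equals $\Pi^{y,v}$. In
that case the limit $\lambda^+(A,u)$ exists along the same convex
combinations and equals $\lambda(y,v)>0$. In every other case
$\lambda^+(A,u)=0$. Finally, if $\lambda(A,u)>0$ then
$\Pi^{A,u}_v=\Pi^{+,A,u}_v=\{y\}$ for some rising $(y,v)$, and so
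$\lambda^+(A,u)=\lambda(A,u)$.

We conclude that $\lambda^+\geq\max\{\lambda,0\}$. Applying
(\ref{slope}) to both targets gives $(\phi^+)'\geq\max\{\phi',0\}$.
Since $0\leq\phi^+\leq 1$, the positive variation of $\phi$ is at
most $1$. The points with $\lambda(y,v)<0$ give the same bound for
the negative variation.

\begin{theorem}\label{mainA}
Every additive spin system has the following properties.
\begin{enumerate}
\item[(i)] If $f\in C(X)$ and $s>0$ then
\[
\lim_{L\to\infty}\ \sup_{\eta\in X}\ \frac1L\int_0^L
|T_{t+s}f(\eta)-T_tf(\eta)|\,\rmd t=0 .
\]
\item[(ii)] If $\mu$ is a law and $\mu T_{t(n)}\to\mu$ weakly for
some $t(n)\to\infty$ then $\mu$ is invariant. In particular every
periodic law is invariant.
\item[(iii)] If $\mu$ is an invariant law and $1\leq p<\infty$ then
$T_t$ converges strongly on $L^p(\mu)$ as $t\to\infty$. Hence every
extremal invariant law is mixing.
\item[(iv)] The peripheral point spectrum is $\{0\}$ on $C(X)$, on
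the space of complex measures, and on the spaces in (iii).
\end{enumerate}
\end{theorem}

\Proof Let $\nu_n$ be laws and let $t(n)\to\infty$. Along a
subsequence $\nu_nT_{t(n)+r}$ converges weakly for every integer
$r$, and hence for every real $r$. The limits form an entire orbit.
Proposition~\ref{variation} and dominated convergence therefore give
\[
\limsup_{t\to\infty}\ \sup_\eta\int_t^{t+l}|T_rZf_A(\eta)|\,\rmd r
\leq 2
\]
for every $l>0$. As $l$ is arbitrary, the averages of
$|T_rZf_A(\eta)|$ over $[0,L]$ tend to $0$ uniformly in $\eta$. This
proves (i) for $f_A$, and the general case follows by density.

In (ii), the choice $\nu_n=\mu$ produces an entire orbit through
$\mu$. By Proposition~\ref{variation}, $\mu T_t$ converges as
$t\to\infty$. The limit is invariant and must be $\mu$.

In (iii), let $f\in C(X)$. The norm of $T_t(T_sf-f)$ in $L^1(\mu)$
decreases with $t$, and by (i) its averages tend to $0$. These
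functions are uniformly bounded, so they tend to $0$ in $L^p(\mu)$.
By the mean ergodic theorem the functions $T_sf-f$ and the fixed
vectors span a dense subspace of $L^p(\mu)$. This proves
convergence. If $\mu$ is extremal, the fixed vectors are the
constants.

If $\nu T_t=\rme^{i\theta t}\nu$ for a complex measure $\nu$ then
\[
|\rme^{i\theta s}-1|\,|\nu(f)|\leq\int_X|T_{t+s}f-T_tf|\,\rmd|\nu|
\]
for all $t$. By (i), $\theta=0$ or $\nu=0$. The other cases of (iv)
are immediate from (i) and (iii).

\section{Inserting and Deleting Time}

Our aim is now to remove the averaging from (i). The idea is as
follows. If the probability in (\ref{dual}) changes at a definite
rate, then stretching or shrinking the early part of a successful
path multiplies the likelihood of that part by a large factor. The
change of duration can be made up later on the path, with almost no
effect on the law of the marks. Doing this on $c\log t$ scales gains
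a large power of $t$, which is impossible if only polynomially many
sites can be reached.

Fix a finite set $A$, a sign $\eps=\pm1$ and an integer
$M\geq\max\{2,K\}$, and put $h=M^{-2}$. Let $B\subseteq\Lambda$ and
let $n$ be large. Constants $C$ depend only on $K$, and $o(1)$ refers
to $n\to\infty$, uniformly in $B$.

A \emph{slab} is the configuration of marks in an interval of length
$h$, and a \emph{word} is a finite sequence of slabs. Within words
we measure time in units of $h$. We write $w|u$ for the first $u$
slabs of $w$. A word is successful if it has a successful path, and
the notations $\Pi_u(w)$ and $\gamma^i(w)$ are those of Section~1.
A random word has independent Poisson slabs. If its length is $n$,
it is successful with probability $p_n=T_{nh}f_A(B)$.

An \emph{edit} at $s$ inserts an independent slab in the $s$-th
place if $\eps=1$, and deletes the $s$-th slab if $\eps=-1$. Let
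$\omega$ be a random word of length $n$ and let $\zeta$ result from
an edit at $s$. Then $\zeta$ is a random word of length $n+\eps$,
and the conditional law of $\omega$ given $\zeta$ is that produced
by the opposite edit.

A mark of the inserted or deleted slab \emph{obstructs} a path of
the longer word if the path meets it. It obstructs a path of the
shorter word if it lies at the site occupied by that path at time
$s-1$. The unobstructed paths of the two words correspond in the
obvious way, and we call them \emph{common}. We define three events.
\begin{itemize}
\item[$\cC$:] there is a successful common path.
\item[$\cA$:] $\zeta$ is successful and $\gamma^i(\zeta)$ is common
for some $i\in\{1,2\}$. The least such $i$ is called the
\emph{label}.
\item[$\cD$:] $\zeta$ is successful, and there are at least two
marks each of which obstructs $\gamma^1(\zeta)$ or $\gamma^2(\zeta)$.
\end{itemize}
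If $\zeta$ is successful and $\cA$ and $\cD$ both fail, then a single
mark obstructs both paths. By Lemma~\ref{menger} it does so at a cut
time, and so obstructs every successful path. Thus
\begin{equation}
\begin{array}{l}
\mbox{if $\zeta$ is successful and $\cA\cup\cD$ fails, then}\\
\mbox{$\cC$ fails and $\zeta$ has a cut time in $[s-1,s]$.}
\end{array}\label{single}
\end{equation}

A \emph{block} of size $\ell$ is an interval $Q=[a,a+7\ell)$, where
$a$ and $\ell$ are integers. Its children are $Q_1=[a,a+\ell)$ and
$Q_2=[a+4\ell,a+5\ell)$. Let $I$ and $J$ be the sets of integers in
$[a+2\ell,a+3\ell)$ and $[a+6\ell,a+7\ell)$. These four sets occur in
the order $Q_1,I,Q_2,J$, with gaps between them.

We call $\omega$ \emph{thin} on $Q$ if every subinterval of $Q$ of
length $\ell/4$ contains a cut time, and denote this event by $\cT$.
We call $\omega$ \emph{mixed} if it is not thin but has a cut time
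in $[a-\ell,a+8\ell]$. Write $\PP_I$ and $\EE_I$ when $s$ is uniform
on $I$, and put
\begin{align*}
\alpha_I(\omega)&=\PP_I(\cA\cap\cT\mid\omega),\\
b_I(\zeta,i)&=\PP_I(\cA\cap\cT,\mbox{ label }i\mid\zeta),\\
\beta(\zeta)&=\PP_I(\cC\mid\zeta).
\end{align*}
Define $\alpha_J$ and $b_J$ in the same way. The discrepancy and the
gain of $Q$ are
\begin{align*}
\Delta(Q)&=\EE|\alpha_I(\omega)-\alpha_J(\omega)|
+\sum_{i=1}^2\EE|b_I(\zeta,i)-b_J(\zeta,i)|,\\
g(Q)&=\EE_I\big[\log\alpha_I(\omega)+1-\beta(\zeta);\ \cA\cap\cT\big].
\end{align*}

We average these over blocks. Let $m$ be the largest integer with
$7^{2m}\leq n/8$. Choose a root block of length $7^{2m}$ whose left
endpoint is uniform on the integers in $[n/4,n/2]$. Choose $j$
uniformly with $m\leq j<2m$. Then choose uniformly one of the blocks
of size $\ell=7^j$ obtained from the root by repeatedly taking
children. We write $\av{\cdot}$ for the resulting average. Given
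$j$, the left endpoint of the block takes each value with
probability at most $5/n$. The same is true of a uniform point of
$I$ or of $J$.

\begin{lemma}\label{regular}
$\av{\PP(\omega\mbox{ is mixed})}=o(1)$ and $\av{\Delta}=o(1)$.
\end{lemma}

\Proof If $\omega$ is mixed then some maximal interval free of cut
times has length $G\geq\ell/4$ and an endpoint in
$[a-\ell,a+8\ell]$. For a given interval and a given $\ell$ this
allows at most $20\ell$ values of $a$. Summing over
$\ell=7^j\leq4G$ and then over the disjoint intervals gives at most
$Cn$ pairs $(j,a)$. The first average is therefore at most $C/m$.

Let $F:\Z\to[0,1]$ vanish outside $[1,n]$, and let $F_I,F_J$ be its
means over $I,J$. As a function of $a$, the difference $F_I-F_J$ is
a convolution of $F$. Its Fourier multiplier on $[-\pi,\pi]$ is
bounded by $C\min\{\ell|\theta|,(\ell|\theta|)^{-1}\}$. By
Plancherel's theorem $\sum_j\sum_a|F_I-F_J|^2\leq Cn$. By the Schwarz
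inequality,
\begin{equation}
\mbox{any $L$ values of $j$ contribute at most $C\sqrt L/m$ to }
\av{|F_I-F_J|}.\label{square}
\end{equation}
The first term of $\Delta$ is handled by taking $L=m$, and $F(s)$ to
be the probability of $\cA$ given $\omega$ for the edit at $s$.

In the second term $\cT$ depends on the block, and we remove this
dependence. Divide the range of $j$ into at most
$L=\lceil\sqrt m\,\rceil$ runs of at most $L$ consecutive values.
Let $\ell^*$ be the largest size in the run containing $j$. Let
$\sigma$ be the distance from $s$ to the set of cut times of
$\omega$, with $\sigma=\infty$ if there are none. The events $\cT$
and $\{\sigma\leq\ell^*\}$ differ only if $\omega$ is mixed or
$\ell<\sigma\leq\ell^*$. For given $\omega$ and $s$ the second case
occurs for at most $L$ values of $j$. Replacing $\cT$ by
$\{\sigma\leq\ell^*\}$ in $b_I$ and $b_J$ therefore changes the
average by at most $CL/m$. We may now apply (\ref{square}) to each
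run, with $F(s)$ the probability given $\zeta$ that
$\sigma\leq\ell^*$ and $\cA$ holds with label $i$. The total is at
most $CL^{3/2}/m=o(1)$.

\begin{lemma}\label{gain}
$\av{g}\geq p_{n+\eps}-p_n-Ch/\log M-o(1)$.
\end{lemma}

\Proof Since $\alpha\log\alpha\geq\alpha-1$, and $\cA$ and $\cT$ each
imply that $\omega$ is successful,
\[
\EE_I[\log\alpha_I;\cA\cap\cT]\geq-\PP_I(\cT\setminus\cA)
\geq\PP_I(\cA)-p_n .
\]
Let $\kappa=1-\beta(\zeta)$ if $\zeta$ is successful and $\kappa=0$
otherwise, so that $\EE\kappa=p_{n+\eps}-\PP_I(\cC)$. Let $\cB$ be
the complement of $\cA\cap\cT$. By (\ref{single}) we have
$\cC\setminus\cA\subseteq\cD$, and hence
\begin{equation}
g\geq p_{n+\eps}-p_n-\PP_I(\cD)-\EE_I[\kappa;\cB].\label{g1}
\end{equation}

Use cells of $M$ slabs, so that $\delta=1/M$ in Lemma~\ref{count}.
Consider the pair $\gamma^1,\gamma^2$ of the longer word, and let
$\ell\rho$ be the number of its repeated marks in the slabs indexed
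by $I$. We put $\rho=0$ if that word is not successful. A given slab
is indexed by $I$ for at most $\ell$ values of $a$, so
\[
\av{\EE\rho}\leq(5/n)\,\EE R_t\leq Ch/\log M+o(1),
\]
where $t\leq(n+1)h$ is the duration of the longer word.

If $\zeta$ is the longer word then $\PP_I(\cD)\leq\EE\rho$. Also
$\kappa$ is at most the proportion of slabs indexed by $I$ in which
$\gamma^1(\zeta)$ meets a mark, so $\kappa\leq2/M+\rho$ for large
$n$. If $\zeta$ is the shorter word then, given $\zeta$ and $s$, the
number of marks obstructing its two paths is Poisson with mean at
most $2Kh$. Hence $\PP_I(\cD)\leq(2Kh)^2$ and $\kappa\leq 2Kh\leq2/M$.

Let $\cO$ be the event that one of the paths $\gamma^i(\omega)$,
$\gamma^i(\zeta)$ exists and is obstructed. Treating the shorter and
the longer word in the same two ways, we find that
\[
\av{\PP_I(\cO)}\leq2Kh+(10/n)\,\EE N_t\leq Ch+o(1).
\]
Let $\cR$ be the event that $\zeta$ has a cut time in
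$[a+2\ell-1,a+3\ell]$. Outside $\cR$ we have
$\kappa\leq\PP_I(\cD\mid\zeta)$ by (\ref{single}). Suppose that
$\cR\cap\cB$ holds and $\cO$ fails. Then $\cA$ holds, so $\omega$ is
successful but not thin. The paths $\gamma^1(\omega)$ and
$\gamma^2(\omega)$ are common, so they agree at the cut time of
$\zeta$ provided by $\cR$. By Lemma~\ref{menger}, $\omega$ is mixed.
Therefore
\[
\EE_I[\kappa;\cB]\leq\PP_I(\cD)+\EE\rho
+\frac2M\big\{\PP_I(\cO)+\PP(\omega\mbox{ is mixed})\big\}.
\]
Insert these bounds in (\ref{g1}), average, and use
Lemma~\ref{regular}.

\begin{lemma}\label{splice}
Let $\omega$ and $\omega'$ be thin on $Q$. Suppose that the same word
$\zeta$ results from an edit of $\omega$ at $s\in I$ and from an edit
of $\omega'$ at $s'\in J$, and that $\cA$ holds for both edits with
the same label. Let $u$ be an integer.
\begin{enumerate}
\item[(i)] If $u\in Q_1$ then $\omega|u=\omega'|u$ and
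$\Pi_u(\omega)=\Pi_u(\omega')$.
\item[(ii)] If $u$ is within $\ell/4$ of $Q_2$ then
$\omega'|(u+\eps)=\zeta|(u+\eps)$. Moreover every
$y\in\Pi_{u+\eps}(\omega')$ is the position at time $u$ of a
successful path of $\omega$ which is common to $\omega$ and $\zeta$.
\end{enumerate}
\end{lemma}

\Proof The statements about slabs follow from the order of
$Q_1,I,Q_2,J$. If $i$ is the label then $\gamma=\gamma^i(\zeta)$ is a
successful path of all three words, so it passes through the
occupied site at each of their cut times.

For (ii), choose cut times $c_1,c_2$ of $\omega'$ with
\[
c_1-a\in[13\ell/4,14\ell/4],\qquad c_2-a\in[22\ell/4,23\ell/4].
\]
Take a successful path of $\omega'$ which is at $y$ at time $u+\eps$,
and replace it by $\gamma$ outside $[c_1,c_2]$. The new path agrees
with $\gamma$ at the places of both edits, so it is common to all
three words. For (i), take a successful path of either word, and
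replace it by $\gamma$ after a cut time of that word in
$[a+5\ell/4,a+6\ell/4]$. It becomes a successful path of the other
word and is unchanged on $Q_1$.

\section{Polynomial Growth}

A \emph{weight} is a measurable function $\psi(y,w)\geq0$ of a site
$y$ and a word $w$ of length at most $n$, such that
\[
\sum_{u\leq n}\ \sum_{y\in\Lambda}\EE\,\psi(y,\omega|u)\leq1 .
\]
It is supported in an interval $D$ if it vanishes unless the length
of $w$ lies in $D$. Put
\begin{align*}
F_\psi(\omega)&=\sum_{u\leq n}\ \sum_{y\in\Pi_u(\omega)}
\psi(y,\omega|u),\\
\Psi(D)&=\sup_\psi\ \EE[\log F_\psi(\omega);\ \omega
\mbox{ is successful}],
\end{align*}
where the supremum is over weights supported in $D$. For every
integer $u\in D$,
\begin{equation}
-\EE\log(1+|\xi^A_{uh}|)\leq\Psi(D)\leq1.\label{range}
\end{equation}
The upper bound holds because $\EE F_\psi\leq1$. For the lower bound
let $\psi(\cdot,w)$ be the uniform distribution on the endpoints of
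the paths of $w$ starting in $A$, when $w$ has length $u$ and there
are such paths, and let it be zero otherwise.

\begin{proposition}\label{growth}
If $Q$ is a block of size $\ell$ and $1\leq k\leq\ell/8$ then
\[
\Psi(Q)\geq\tfrac12\{\Psi(Q_1)+\Psi(Q_2)\}
+\tfrac14\{k\,g(Q)-k^2\Delta(Q)\}-2 .
\]
\end{proposition}

\Proof We first construct a killed Markov chain on the words of
length $n$ with $\alpha_I>0$. One step from $\omega$ has two halves.
\begin{enumerate}
\item[(a)] Choose $(s,\zeta)$ according to $\PP_I$ conditioned on
$\omega$ and on $\cA\cap\cT$. Let $i$ be the label. Survive with
probability $\min\{1,b_J(\zeta,i)/b_I(\zeta,i)\}$.
\item[(b)] Choose $(s',\omega')$ according to $\PP_J$ conditioned on
$\zeta$ and on $\cA\cap\cT$ with label $i$. Survive with probability
$\min\{1,\alpha_I(\omega')/\alpha_J(\omega')\}$.
\end{enumerate}
Lemma~\ref{splice} applies to every completed step.

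Start the chain from the measure $\nu=\alpha_I\,\rmd\PP$. A measure
bounded by $\nu$ is carried by the choice in (a) to one bounded by
$b_I\,\rmd\PP$, and after the killing it is bounded by
$b_J\,\rmd\PP$. The choice in (b) makes it at most
$\alpha_J\,\rmd\PP$, and after the killing it is again at most $\nu$.
The mass lost during the step is at most $\Delta=\Delta(Q)$.

Let $\Gamma$ be the measure of the trajectories
$(\omega_0,\zeta_0,\omega_1,\ldots,\zeta_{k-1},\omega_k)$ which
survive $k$ steps. Under $\Gamma$ the distribution of each
$(\omega_r,\zeta_r)$ is bounded by that of $(\omega,\zeta)$ under the
restriction of $\PP_I$ to $\cA\cap\cT$. The two masses differ by at
most $k\Delta$. Since $\log\alpha_I\leq0$ and $0\leq1-\beta\leq1$,
the function
\[
G=\sum_{r=0}^{k-1}\{\log\alpha_I(\omega_r)+1-\beta(\zeta_r)\}
\]
is integrable and satisfies
\begin{equation}
\int G\,\rmd\Gamma\geq k\,g(Q)-k^2\Delta.\label{G}
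\end{equation}

We next define an operator $U$ on weights. Let $w$ be a word whose
length is within $\ell/4$ of $Q_2$, and let $\tilde w$ result from an
edit of $w$ at a uniform point of $I$. Let $\cC_y$ be the event that
a common path of $w$ and $\tilde w$ leads from $A$ to $y$. Put
$\beta_y(\tilde w)=\PP_I(\cC_y\mid\tilde w)$ and
\[
U\psi(y,w)=\EE_I\left[\left.
\frac{\psi(y,\tilde w)}{\beta_y(\tilde w)}\,1_{\cC_y}
\,\right|\,w\right],
\]
with $U\psi=0$ for other lengths. Conditioning on $\tilde w$ shows
that $\EE\,U\psi(y,w)\leq\EE\,\psi(y,\tilde w)$ for a random word
$w$. Hence $U\psi$ is a weight, and its support is that of $\psi$
moved by one.

Let $y\in\Pi_{u+\eps}(\zeta)$ with $u$ within $\ell/4$ of $Q_2$. A
common path which reaches $y$ at this time can be continued to $B$,
and it stays common because the edit is made earlier. Thus
$\beta_y(\zeta|(u+\eps))\leq\beta(\zeta)$. Together with
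Lemma~\ref{splice}(ii) this shows that if $\psi$ is supported within
$\ell/8$ of $Q_2$ then, $\nu$-almost everywhere,
\[
F_{U\psi}(\omega)\geq\alpha_I(\omega)\,
E_\omega\big[F_\psi(\omega')/\beta(\zeta);\mbox{ survival}\big].
\]
Here $E_\omega$ refers to the chain started at $\omega$. We iterate
this and use $1/\beta\geq\rme^{1-\beta}$. For $\psi$ supported in
$Q_2$ we obtain
\begin{equation}
F_{U^k\psi}(\omega)\geq
E_\omega\big[F_\psi(\omega_k)\,\rme^G;\mbox{ survival for $k$
steps}\big].\label{iterate}
\end{equation}

Now let $\pi$ be the restriction of $\PP$ to successful words. Take
weights $\psi_1,\psi_2$ supported in $Q_1,Q_2$, put
$\psi_3=U^k\psi_2$, and write $H_i=\log F_{\psi_i}$. By (\ref{range})
we need only consider weights for which $H_1$ and $H_2$ are
$\pi$-integrable. Let $\nu_0,\nu_k\leq\pi$ be the distributions of
$\omega_0,\omega_k$ under $\Gamma$. Then $\nu_0=z\nu$, where
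$z(\omega)$ is the probability of surviving $k$ steps. Apply Jensen's
inequality to (\ref{iterate}), conditionally on survival. Since
$z\log z\geq-1$, (\ref{G}) gives
\begin{equation}
\int H_3\,\rmd\nu_0\geq\int H_2\,\rmd\nu_k+k\,g(Q)-k^2\Delta-1 .
\label{H3}
\end{equation}
On the other hand Lemma~\ref{splice}(i) gives
$\int H_1\,\rmd\nu_0=\int H_1\,\rmd\nu_k$. If
$H=\max\{H_1,H_2,H_3\}$ then
\begin{align*}
\int H\,\rmd\pi&\geq
\frac12\int\frac{H_2+H_3}2\,\rmd\nu_0+\frac12\int H_1\,\rmd\nu_k
+\int\frac{H_1+H_2}2\,\rmd\Big(\pi-\frac{\nu_0+\nu_k}2\Big)\\
&=\int\frac{H_1+H_2}2\,\rmd\pi
+\frac14\Big\{\int H_3\,\rmd\nu_0-\int H_2\,\rmd\nu_k\Big\}.
\end{align*}
The weight $(\psi_1+\psi_2+\psi_3)/3$ is supported in $Q$, so
$\Psi(Q)\geq\int H\,\rmd\pi-\log3$. Insert (\ref{H3}) and take the
supremum over $\psi_1$ and $\psi_2$.

\medskip

We say that a system has finite range on a graph with vertex set
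$\Lambda$ if $r(x,S)=0$ unless $S$ lies within a fixed distance of
$x$.

\begin{theorem}\label{mainB}
Suppose that an additive spin system satisfies
\begin{equation}
\EE\log(1+|\xi^x_t|)=O(\log t)\quad\mbox{as }t\to\infty
\label{poly}
\end{equation}
for each $x\in\Lambda$. This holds for every finite range system on
$\Z^d$, or on any graph whose balls grow at most polynomially. Then
\[
\lim_{t\to\infty}\norm T_{t+s}f-T_tf\norm_\infty=0
\]
for all $f\in C(X)$ and $s>0$. Hence, for every law $\mu$, every weak
limit point of $\mu T_t$ as $t\to\infty$ is invariant.
\end{theorem}

\Proof In the finite range case $|\xi^x_t|\leq c(1+N_t)^d$ for some
$c$ and $d$, so (\ref{poly}) follows from Lemma~\ref{count}.

Assume (\ref{poly}). It extends to finite sets $A$, since $\xi^A_t$
is the union of the $\xi^x_t$ with $x\in A$. Fix $k$. When $n$ is
large, Proposition~\ref{growth} applies to all the blocks involved in
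$\av{\cdot}$. We average it over the blocks of each size and add the
$m$ resulting inequalities. The values of $\Psi$ telescope, and
(\ref{range}) gives
\[
1\geq-c\log n+m\Big\{\frac{k\av{g}-k^2\av{\Delta}}4-2\Big\},
\]
where $c$ does not depend on $k$, $n$ or $B$. Now
$(\log n)/m\to2\log7$, and $\av{\Delta}=o(1)$ by
Lemma~\ref{regular}. Letting $n\to\infty$ and then $k\to\infty$ we
find that $\limsup_n\sup_B\av{g}\leq0$. We apply Lemma~\ref{gain}
with both choices of $\eps$, and conclude that
\begin{equation}
\limsup_{n\to\infty}\norm T_{(n+1)h}f_A-T_{nh}f_A\norm_\infty
\leq Ch/\log M.\label{step}
\end{equation}

Since the $T_t$ are contractions, the limit
$\chi(s)=\lim_{t\to\infty}\norm T_t(T_sf_A-f_A)\norm_\infty$ exists.
It is subadditive in $s$ and at most $K|A|s$. By (\ref{step}),
\[
\chi(s)\leq(s/h)\chi(h)+K|A|h\leq Cs/\log M+K|A|M^{-2}.
\]
Letting $M\to\infty$ gives $\chi(s)=0$, and the general $f$ follows
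by density. Finally, if $\mu T_{t(n)}\to\nu$ with $t(n)\to\infty$
then $\nu(T_sf-f)=\lim_n\mu(T_{t(n)}(T_sf-f))=0$.

\medskip

We end with a special case which indicates the strength of the
theorem. We make no claim of priority for it.

\begin{example}
On $\Z^d$ let $r(x,\{x,y\})=1$ when $x$ and $y$ are neighbours, and
let all other rates vanish. Then
$T_tf_{\{0\}}(\{x\})=\PP(\tau_x\leq t)$, where $\tau_x$ is the first
passage time from $0$ to $x$ for independent exponential edge weights
of mean $1$. Since $\tau_x\to\infty$ in probability as
$|x|\to\infty$, Theorem~\ref{mainB} gives
\[
\lim_{|x|\to\infty}\ \sup_t\ \PP(t<\tau_x\leq t+s)=0
\]
for every $s$. The fluctuations of $\tau_x$ therefore diverge in
every dimension. For $d=2$ divergence was proved in \cite{PP,NP}; the
survey \cite{ADH} discusses the problem for $d\geq3$.
\end{example}

\end{document}
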